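\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\sW}{s\mathcal{W}}
\newcommand{\smap}{\mathcal{S}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\wi}{\mathrm{wi}}
\newcommand{\Is}{\mathrm{Ising}}
\newcommand{\svec}{\operatorname{sVec}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\GQ}{\operatorname{Gal}(\overline{\BQ}/\BQ)}
\newcommand{\jacobi}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{thm}{Theorem}[section]
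\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Partial complex conjugations and Witt groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Witt group; Super-Witt group; Signature; Quantum group modular category}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of two theorems of Ng, Rowell, Wang and Zhang: the Witt class of an Ising category has infinitely many square roots modulo the pointed classes, and the subgroup $\sW_2$ of the super-Witt group has infinite rank, as conjectured by Davydov, Nikshych and Ostrik. For each prime $p\equiv 5 \pmod 8$, we evaluate the signature at a Galois automorphism which inverts the $p$-th roots of unity and fixes those of order prime to $p$. This automorphism can be chosen to be a square, so it detects no weakly integral category. It also moves the angles in the dimension formula of $\so(2p+1)_{2p+1}$ into consecutive quadrants, so the required sign can be read off directly.
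\end{abstract}

\maketitle

\section{Introduction}

A finite abelian group with a non-degenerate quadratic form determines a pointed modular category, and many constructions for quadratic forms extend along this correspondence. One of them is the Witt group. Its categorical version $\WW$, defined in \cite{DMNO}, consists of the non-degenerate braided fusion categories taken modulo Drinfeld centers. The classical Witt group is the subgroup $\WW_\pt$ of pointed classes. It is completely known, whereas the torsion of $\WW/\WW_\pt$ is not.

Davydov, Nikshych and Ostrik \cite{DNO} studied $\WW$ through a homomorphism to the super-Witt group $\sW$ of slightly degenerate categories. They showed that the torsion subgroup of $\sW$ is the direct sum of its pointed part and an elementary abelian $2$-group $\sW_2$, and they conjectured that $\sW_2$ has infinite rank \cite[Conjecture 5.21]{DNO}. There is a natural supply of torsion classes, since the Witt class of each modular category $\CC_r=\so(2r+1)_{2r+1}$ is a square root of an Ising class. The difficulty is to tell these classes apart.

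The conjecture was proved by Ng, Rowell, Wang and Zhang \cite{NRWZ}, who also showed that an Ising class has infinitely many square roots modulo $\WW_\pt$. Their invariant is the \emph{signature} of a category $\CC$, which records the signs of the Galois conjugates of $\sqrt{\FPdim(\CC)}$. For $\CC_r$, this square root is expressed by a product of sines. They determine the multiplicity of each sine by induction, and count the negative factors of certain conjugates when $r$ lies in suitable arithmetic progressions. Quadratic reciprocity and bounds on conductors then give the independence of the signatures, and a further argument separates them from those of pointed categories. Rowell, Ruan and Wang \cite{RRW} later applied this method to $\so(2r)_{2r}$, and obtained infinitely many independent classes of order $2$.

We reprove both results of \cite{NRWZ} in Theorems \ref{thm:roots} and \ref{thm:sW2}. The simplification comes from the choice of automorphisms. For a prime $p\equiv5\pmod 8$, we use a \emph{partial complex conjugation} $\sigma_p$, which inverts the $p$-th roots of unity and fixes all roots of unity of order prime to $p$. As $-1$ is a square modulo $p$, we can take $\sigma_p$ to be a square in the Galois group. It then fixes the square root of every integer, which disposes of the pointed and Ising classes at once. It visibly fixes the dimension formula of $\CC_q$ for every odd prime $q\neq p$. Finally, it sends the $x$-th angle in the formula for $\CC_p$ into the $x$-th quadrant. The signs therefore follow the pattern $+,+,-,-,\dots$, and no count of negative factors is needed. The resulting independence holds modulo the classes of all weakly integral categories (Corollary \ref{cor:indep}).

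The signature, its application to $\CC_r$ through the sine formula, and the plan of testing one category at a time are all due to \cite{NRWZ}. A cancellation between consecutive factors also occurs in their count. The exponent by which $\sigma_p$ acts is the one obtained by setting $w=0$ and $y=1$ in \cite[Proposition 6.3]{NRWZ}, which is stated for $w>0$. What we add is the use of this boundary case as $p$ varies, its interpretation as a square, and the quadrant argument. No result of \cite{NRWZ} or \cite{RRW} is assumed. We use the structure theory of \cite{DMNO,DNO} and the standard dimension formula of \cite{BK}, as those papers do.

The paper is organized as follows. Section 2 states the facts we need about the Witt groups. Section 3 recalls the signature and defines the automorphisms $\sigma_p$. Section 4 contains the sign computation, and Section 5 deduces the two theorems. In Section 6, which is not needed for them, we show that the quadrant argument also recovers the independence theorem of \cite{NRWZ} for the sequences considered there.

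All categories are over $\BC$. We write $\zeta_n=\exp(2\pi i/n)$, and square roots of positive real numbers are taken to be positive.

\section{Preliminaries}

\subsection{Frobenius-Perron dimensions}
Let $\cA$ be a fusion category. Its Frobenius-Perron dimension is $\FPdim(\cA)=\sum_X\FPdim(X)^2$, where $X$ runs over the isomorphism classes of simple objects. It is multiplicative under the Deligne product $\boxtimes$, and the Drinfeld center satisfies
\begin{equation}\label{eq:center}
\FPdim(\ZZ(\cA))=\FPdim(\cA)^2
\end{equation}
by \cite[Proposition 8.12]{ENO}. The number $\FPdim(\cA)$ is totally positive. Indeed, if $N_X$ is the fusion matrix of $X$, then $\FPdim(X)^2$ is a nonzero eigenvalue of the positive semidefinite integer matrix $N_XN_X^{T}$, and so is each of its Galois conjugates. We call $\cA$ \emph{weakly integral} if $\FPdim(\cA)\in\BZ$.

\subsection{The Witt groups $\WW$ and $\sW$}
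Two non-degenerate braided fusion categories $\CC$ and $\DD$ have the same class $[\CC]=[\DD]$ in $\WW$ if $\CC\boxtimes\ZZ(\cA)$ and $\DD\boxtimes\ZZ(\cB)$ are braided equivalent for some fusion categories $\cA$ and $\cB$. The product is induced by $\boxtimes$, and inversion by reversing the braiding. The classes of weakly integral categories form a subgroup $\WW_\wi$, which contains $\WW_\pt$.

An \emph{Ising category} is a non-pointed braided fusion category of Frobenius-Perron dimension $4$. All Ising classes generate the same cyclic subgroup $\WW_\Is\subseteq\WW_\wi$, of order $16$ \cite[Section 6.4]{DMNO}.

The super-Witt group $\sW$ is the analogous group for braided fusion categories whose M\"uger center is $\svec$. We need two results from \cite[Section 5]{DNO}.
\begin{itemize}
\item[(W1)] The map $\smap\colon\WW\to\sW$, $[\CC]\mapsto[\CC\boxtimes\svec]$, is a homomorphism with kernel $\WW_\Is$.
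\item[(W2)] We have $\sW=\sW_\pt\oplus\sW_2\oplus\sW_\infty$, where $\sW_\pt=\smap(\WW_\pt)$, the group $\sW_\infty$ is free abelian, and $\sW_2$ is the elementary abelian $2$-group generated by the classes of order $2$ of completely anisotropic s-simple categories \cite[Proposition 5.18]{DNO}.
\end{itemize}

\section{The signatures of the Witt group}

The first assertion of the next lemma is a special case of \cite[Theorem 3.4]{NRWZ}. We include its proof.

\begin{lem}\label{lem:sig}
For every $\sigma\in\GQ$, the formula
\[
\varepsilon_\sigma([\CC])=\sgn\sigma\Big(\sqrt{\FPdim(\CC)}\Big)
\]
defines a homomorphism $\varepsilon_\sigma\colon\WW\to\{\pm1\}$. If $\sigma$ is a square in $\GQ$, then $\varepsilon_\sigma$ is trivial on $\WW_\wi$.
\end{lem}

\begin{proof}
By total positivity, $\sigma(\sqrt{\FPdim(\CC)})$ has a positive square, so it is a nonzero real number. Its sign is multiplicative under $\boxtimes$. For $\CC=\ZZ(\cA)$, this number is $\sigma(\FPdim(\cA))>0$ by \eqref{eq:center}. This proves the first assertion. For the second, any $\tau\in\GQ$ sends the square root of an integer $m$ to $\pm\sqrt m$, so $\tau^2$ fixes it.
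\end{proof}

Let $\PP$ be the set of primes $p\equiv5\pmod 8$. It is infinite by Dirichlet's theorem.

\begin{defn}\label{def:sigma}
For $p\in\PP$, choose an integer $a$ with $a^2\equiv-1\pmod p$. Choose $\tau_p\in\GQ$ which sends $\zeta_p$ to $\zeta_p^a$ and fixes all roots of unity of order prime to $p$. We set
\[
\sigma_p=\tau_p^2\qquad\text{and}\qquad\chi_p=\varepsilon_{\sigma_p}.
\]
\end{defn}

Such a $\tau_p$ exists because cyclotomic fields of coprime conductors are linearly disjoint. By construction, $\sigma_p(\zeta_p)=\zeta_p^{-1}$, and $\sigma_p$ fixes all roots of unity of order prime to $p$ and all square roots of integers. The homomorphism $\chi_p$ is trivial on $\WW_\wi$.

\section{The modular categories $\so(2r+1)_{2r+1}$}

\subsection{Notations and formulas}
For $r\ge2$ and $n=2r+1$, let $\CC_r$ be the modular category of the Lie algebra $\so(n)$ at level $n$. The conformal embedding $\so(n)_n\times\so(n)_n\subset\so(n^2)_1$ gives $[\CC_r]^2=[\so(n^2)_1]$, and $\so(n^2)_1$ is an Ising category since $n^2$ is odd \cite[Section 6]{DMNO}. Thus
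\begin{equation}\label{eq:square}
[\CC_r]^2\ \text{ is a generator of }\ \WW_\Is .
\end{equation}

Let $e_1,\dots,e_r$ be an orthonormal basis of $\BR^r$. We take the positive roots of $\so(n)$ to be $e_j$ and $e_j\pm e_i$ with $i<j$, so that their half sum is $\rho=\sum_j(j-\frac12)e_j$. The level and the dual Coxeter number $2r-1$ add up to $4r$. The simple objects of $\CC_r$ have positive quantum dimensions, so $\FPdim(\CC_r)$ is its global dimension. Hence \cite[Theorem 3.3.20]{BK} reads
\[
\sqrt{\FPdim(\CC_r)}=\sqrt{M_r}\,\prod_{\alpha>0}\Big(2\sin\frac{\pi(\alpha\mid\rho)}{4r}\Big)^{-1},
\]
where the integer $M_r=4(4r)^r$ is the index of $4r$ times the coroot lattice in the weight lattice.

Fix $j$. We have $(e_j\mid\rho)=j-\frac12$. For $1\le i<j$, the numbers $(e_j-e_i\mid\rho)=j-i$ and $(e_j+e_i\mid\rho)=j+i-1$ together take each of the values $1,\dots,2j-2$ once. Writing $s_r(x)=\sin(\pi x/4r)$, we obtain
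\begin{equation}\label{eq:dim}
\sqrt{\FPdim(\CC_r)}=\frac{\sqrt{M_r}}{2^{r^2}\,\Pi_r},
\qquad
\Pi_r=\prod_{j=1}^{r}\Big(s_r\big(j-\tfrac12\big)\prod_{x=1}^{2j-2}s_r(x)\Big)>0 .
\end{equation}

For $x\in\frac12\BZ$, we have $s_r(x)=(\zeta_{16r}^{2x}-\zeta_{16r}^{-2x})/(2\zeta_4)$. Therefore $\Pi_r\in\BQ(\zeta_{16r})$, and
\begin{equation}\label{eq:galois}
\sigma(s_r(x))=s_r(kx)\quad\text{if }\ \sigma(\zeta_{16r})=\zeta_{16r}^k\ \text{ with }\ k\equiv1\!\!\pmod4 .
\end{equation}

\subsection{The signature of $\CC_p$}

\begin{prop}\label{prop:key}
Let $p,q\in\PP$. Then $\chi_p([\CC_q])=-1$ if $q=p$, and $\chi_p([\CC_q])=1$ if $q\ne p$.
\end{prop}

\begin{proof}
Since $\sigma_p$ fixes $\sqrt{M_q}$, we have $\chi_p([\CC_q])=\sgn\sigma_p(\Pi_q)$ by \eqref{eq:dim}. If $q\neq p$, then $\sigma_p$ fixes $\zeta_{16q}$, and so it fixes the positive number $\Pi_q$.

Let $q=p$. The integer $10p-1$ is congruent to $1$ modulo $16$ and to $-1$ modulo $p$, so $\sigma_p(\zeta_{16p})=\zeta_{16p}^{10p-1}$. By \eqref{eq:galois},
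\[
\sigma_p(s_p(x))=\sin\big(2\pi x+\phi(x)\big)=(-1)^{2x}\sin\phi(x),
\qquad
\phi(x)=\frac\pi2\Big(x-\frac{x}{2p}\Big).
\]
Call the open interval $\big((m-1)\frac\pi2,\,m\frac\pi2\big)$ the $m$-th quadrant, and let $\eta_m$ be the sign of the sine on it. The sequence $\eta_1,\eta_2,\dots$ is $+,+,-,-,\dots$, so any product $\eta_1\cdots\eta_{2t}$ equals $1$.

The integers $x$ occurring in $\Pi_p$ satisfy $0<\frac{x}{2p}<1$, so $\phi(x)$ lies in the $x$-th quadrant. The half-integers $x=j-\frac12$ satisfy $0<\frac{x}{2p}<\frac12$, so $\phi(x)$ lies in the $j$-th quadrant. Hence
\begin{equation}\label{eq:sign}
\sgn\sigma_p(\Pi_p)=\prod_{j=1}^{p}\big(-\eta_j\cdot\eta_1\cdots\eta_{2j-2}\big)=(-1)^p\,\eta_1\cdots\eta_p=-\eta_p .
\end{equation}
As $p\equiv1\pmod4$, we have $\eta_p=1$.
\end{proof}

\begin{cor}\label{cor:indep}
If a finite product $\prod_{p\in\PP}[\CC_p]^{b_p}$ lies in $\WW_\wi$, then every $b_p$ is even.
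\end{cor}

\begin{proof}
The homomorphism $\chi_p$ is trivial on $\WW_\wi$, and it takes the value $(-1)^{b_p}$ on the product.
\end{proof}

\section{The group $\sW_2$}

We can now prove the two main theorems, which are \cite[Theorems 7.2 and 7.3]{NRWZ}.

\begin{thm}\label{thm:roots}
For any Ising category $\II$, the class $[\II]$ has infinitely many square roots in $\WW$ which are pairwise distinct modulo $\WW_\wi$, and in particular modulo $\WW_\pt$.
\end{thm}

\begin{proof}
Let $p\in\PP$. By \eqref{eq:square}, both $[\II]$ and $[\CC_p]^2$ generate the cyclic group $\WW_\Is$ of order $16$. So $[\II]=[\CC_p]^{2m_p}$ for some odd integer $m_p$. The square roots $[\CC_p]^{m_p}$, $p\in\PP$, are distinct modulo $\WW_\wi$ by Corollary \ref{cor:indep}.
\end{proof}

\begin{thm}\label{thm:sW2}
The elementary abelian $2$-group $\sW_2$ has infinite rank.
\end{thm}

\begin{proof}
Let $p\in\PP$. By \eqref{eq:square} and (W1), we have $\smap([\CC_p])^2=1$. Hence $\smap([\CC_p])\in\sW_\pt\oplus\sW_2$ by (W2). Let $y_p$ be its component in $\sW_2$. If a finite product $\prod_p y_p^{b_p}$ is trivial, then
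\[
\prod_p[\CC_p]^{b_p}\in\smap^{-1}(\sW_\pt)=\WW_\pt\cdot\WW_\Is\subseteq\WW_\wi ,
\]
and every $b_p$ is even by Corollary \ref{cor:indep}. Thus the infinitely many elements $y_p$ are linearly independent over $\BF_2$.
\end{proof}

\section{Other Witt subgroups generated by $\CC_r$}

Call a positive odd integer $r$ \emph{admissible} if $2r-1$ has a positive divisor $k\equiv9\pmod{16}$. Every $p\in\PP$ is admissible, with $k=2p-1$. Each sequence studied in \cite[Section 6]{NRWZ} consists of pairwise coprime integers $r\equiv2l+1\pmod{8l+2}$, for a fixed positive integer $l\equiv2\pmod4$. These are admissible, with $k=4l+1$. The following theorem therefore contains \cite[Theorem 6.6 and Corollary 6.7]{NRWZ}, as well as the group structure found in \cite[Corollary 6.8]{NRWZ}.

\begin{thm}\label{thm:general}
Let $R$ be an infinite set of pairwise coprime admissible integers, and let $G\subseteq\WW$ be the subgroup generated by the classes $[\CC_r]$, $r\in R$.
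\begin{enumerate}
\item[(a)] The signatures $\sigma\mapsto\varepsilon_\sigma([\CC_r])$, $r\in R$, are linearly independent over $\BF_2$, and $G\cap\bigcap_\sigma\ker\varepsilon_\sigma=\WW_\Is$.
\item[(b)] The classes $\smap([\CC_r])$, $r\in R$, are linearly independent over $\BF_2$, and $G\cong\BZ/32\oplus(\BZ/2)^{\oplus\BN}$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $r\in R$, and write $2r-1=kd$ with $k,d>0$ and $k\equiv9\pmod{16}$. Choose $\sigma\in\GQ$ which sends $\zeta_r$ to $\zeta_r^k$ and fixes all roots of unity of order prime to $r$. For any other $r'\in R$, both $\sqrt{M_{r'}}$ and $\Pi_{r'}$ lie in $\BQ(\zeta_{16r'})$, so $\varepsilon_\sigma([\CC_{r'}])=1$. We claim that $\varepsilon_\sigma([\CC_r])=-1$.

Since $\sigma$ fixes $\zeta_4$, it multiplies $\sqrt r$ by the Jacobi symbol $\jacobi kr$. As $k\equiv1\pmod8$ and $2r\equiv1\pmod k$, we have $\jacobi kr=\jacobi rk=\jacobi2k=1$. So $\sigma$ fixes $\sqrt{M_r}$. Next, $\sigma(\zeta_{16r})=\zeta_{16r}^{k+8r}$, and \eqref{eq:galois} gives
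\[
\sigma(s_r(x))=(-1)^{2x}\sin\frac{\phi(x)}{d},\qquad\phi(x)=\frac\pi2\Big(x-\frac{x}{2r}\Big).
\]
The function $\phi\mapsto\sin(\phi/d)$ vanishes only at multiples of $\pi$. It therefore has a constant sign $\eta'_m$ on the $m$-th quadrant, and $\eta'_{2t-1}=\eta'_{2t}$. The computation \eqref{eq:sign} now gives $\sgn\sigma(\Pi_r)=-\eta'_r$. Since $k\equiv1\pmod 8$ and $0<k<2r$, the angle
\[
\frac{\phi(r-\frac12)}{d}=\frac{k\pi}{4}-\frac{k\pi}{8r}
\]
lies in $(0,\frac\pi4)$ modulo $2\pi$. Hence $\eta'_r=1$, and the claim follows.

Consequently, a finite product $\prod_r[\CC_r]^{b_r}$ is killed by all the $\varepsilon_\sigma$ if and only if every $b_r$ is even. By \eqref{eq:square}, the products with even exponents are exactly the elements of $\WW_\Is$. This proves (a), and it shows that the classes $[\CC_r]$ form an $\BF_2$-basis of $G/\WW_\Is$. The first assertion of (b) follows from (W1).

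Finally, fix $r_0\in R$. By \eqref{eq:square}, the class $[\CC_{r_0}]$ has order $32$, and for each $r\ne r_0$ there is an integer $i_r$ such that $c_r=[\CC_r][\CC_{r_0}]^{-i_r}$ satisfies $c_r^2=1$. The elements $[\CC_{r_0}]$ and $c_r$ generate $G$, and they again form a basis of $G/\WW_\Is$. In any relation among them, all exponents are therefore even, and the relation reduces to one for $[\CC_{r_0}]$ alone. Thus $G=\langle[\CC_{r_0}]\rangle\oplus\bigoplus_{r\neq r_0}\langle c_r\rangle$, with each $c_r$ of order $2$.
\end{proof}

\end{document}
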